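# A direct proof of the Serre–Tate theorem for 1-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertapelle and Mazzari proved that deforming a 1-motive over a perfect field of characteristic $p$ is equivalent to deforming its Barsotti–Tate group. We give a short proof, valid for every nilpotent ideal killed by a power of $p$. We replace the 1-motive by a single smooth group scheme and write down the lift of that group as an explicit cokernel. The proof does not assume the classical Serre–Tate theorem, the liftability of abelian schemes, or the formal smoothness of Barsotti–Tate groups.

## 1. Introduction

Fix a prime $p$. All rings and groups are commutative. A sheaf over a ring $R$ means an fppf sheaf on $R$-algebras.

A *lattice* is a group scheme that is étale locally isomorphic to some $\mathbb Z^r$. A *semi-abelian scheme* is here an extension of an abelian scheme by a torus. A *1-motive* $M=[u\colon L\to G]$ is a homomorphism from a lattice to a semi-abelian scheme. With morphisms of complexes, 1-motives over $R$ form a category $\mathcal M_1(R)$.

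A *Barsotti–Tate group*, or BT group, is an abelian sheaf $B=\varinjlim B[p^n]$ on which $p$ is an epimorphism with finite locally free kernel. The BT group of $M$ is $M[p^\infty]=\varinjlim M[p^n]$, where

$$
M[p^n]=\frac{\{(x,l)\in G\times L:\ p^nx=u(l)\}}{\{(u(l),p^nl):\ l\in L\}} \tag{1}
$$

and the transition maps are $(x,l)\mapsto(x,pl)$.

Let $I\subset R$ be an ideal and put $R_0=R/I$. For an object or morphism over $R$, a subscript $0$ denotes its restriction to $R_0$-algebras. Let $\mathrm{Def}(R,R_0)$ be the category of triples $(M_0,B,\varepsilon)$, where $M_0\in\mathcal M_1(R_0)$, $B$ is a BT group over $R$, and $\varepsilon\colon B_0\to M_0[p^\infty]$ is an isomorphism. A morphism is a pair $(\varphi_0\colon M_0\to M_0',\ \psi\colon B\to B')$ with $\varphi_0[p^\infty]\circ\varepsilon=\varepsilon'\circ\psi_0$.

**Theorem.** *Let $R$ be a ring and $I$ a nilpotent ideal killed by a power of $p$. Then*

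$$
\Delta\colon\mathcal M_1(R)\longrightarrow\mathrm{Def}(R,R_0),\qquad M\longmapsto(M_0,\,M[p^\infty],\,\mathrm{can})
$$

*is an equivalence of categories.*

The main theorem of Bertapelle and Mazzari [BM] is the case where $R$ is artinian local with perfect residue field of characteristic $p$, and $I$ is the maximal ideal.

### Earlier work

For abelian schemes the result is due to Serre and Tate; see [Me, V.2.3] and [Il] for proofs. The standard short proof is Drinfeld's [Dr], as presented by Katz [Ka, §1]. It relies on two substantial theorems: Grothendieck's, that abelian schemes lift, and Messing's, that BT groups are formally smooth when $p$ is nilpotent.

For 1-motives, the simplest proof I know is that of [BM], which is still the reference in recent applications such as [MW]. It first runs Drinfeld's proof for semi-abelian schemes, using Cartier duality of 1-motives and Galois descent. It then adds the lattice. That step uses weight filtrations on lifted BT groups, Messing's computation of $\mathrm{Ext}(\mathbb Q_p/\mathbb Z_p,\mu_{p^\infty})$, a separate study of $[\mathbb Z\to\mathbb G_m]$, calculations with extension classes, and a second Galois descent.

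Würthen and Zhao [WZ] prove an analogue for log abelian varieties with constant degeneration, also by Drinfeld's method. According to [BM], Madapusi's thesis contains some results on deformations of 1-motives; I have not seen that text.

### What is new

The contribution is the proof, which rests on two observations.

1. **The lattice needs no deformation theory of its own.** Push $u$ out along $L\to L[1/p]$. This gives a smooth group scheme $E_M$ with $E_M[p^\infty]=M[p^\infty]$. One recovers $M$ from the open subgroup $G\subset E_M$ and the map $L[1/p]\to E_M$. Both data extend uniquely to any lift of $E_M$.

2. **The lift of the group is given by a formula.** Suppose $I^2=pI=0$. The lift of $E_0$ with prescribed BT group $B$ is the sheaf associated with
$$
S\longmapsto E_0(S/IS)\big/\operatorname{im}B[p](S).
$$
So no auxiliary lift of $E_0$ has to be found first.

Of the tools listed above, only Drinfeld's trick of multiplying an arbitrary lift by $p$ remains. It is reproved as Lemma 1. The other inputs are the general facts (F1)–(F5) below. The proof also removes the artinian and perfectness hypotheses, and it yields the classical Serre–Tate theorem along the way.

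The pushout in the first observation is a familiar construction; compare [Me, Appendix], [HMW] and [NSZ]. I do not know an earlier source for this use of it, or for the construction in the second observation.

## 2. Preliminaries

### Reduction to small ideals

Put $I_j=(pR+I)^jI$. Then $I_0=I$ and $I_j=0$ for large $j$. The kernel of $R/I_{j+1}\to R/I_j$ has square zero and is killed by $p$.

The theorem says that $\mathcal M_1(R)$ is the 2-fibre product $\mathcal M_1(R_0)\times_{\mathrm{BT}(R_0)}\mathrm{BT}(R)$. A composite of 2-cartesian squares is 2-cartesian, so it suffices to treat each step $R/I_{j+1}\to R/I_j$. **From now on we assume**

$$
I^2=0,\qquad pI=0 .
$$

For an $R$-algebra $S$ we write $S_0=S/IS$. The image of a point $x\in X(S)$ in $X(S_0)$ is written $\bar x$. A lift of a homomorphism always means a lift as a homomorphism. An $R$-scheme and its reduction have the same underlying topological space.

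### Standard facts

**(F1)** Let $X$ be an $R$-scheme and $\xi\in X(S_0)$. The set of lifts of $\xi$ to $X(S)$ is either empty or a torsor under $\mathrm{Hom}_{S_0}(\xi^*\Omega_{X_0/R_0},IS)$, functorially in the $S$-scheme $X_S$. It is nonempty if $X$ is smooth. If $X$ is a group scheme, this identifies $\ker(X(S)\to X(S_0))$ with the Hom group at $\xi=0$. That kernel is therefore killed by $p$. [SGA1, III §5; SGA3, III §0]

**(F2)** A smooth affine $R_0$-scheme lifts to a smooth affine $R$-scheme. Étale schemes lift uniquely, and so do morphisms from any $R$-scheme to an étale one [St, Tags 07M8, 039R]. Hence lattices and their homomorphisms lift uniquely. Tori lift because their character lattices do.

**(F3)** Let $f$ be a morphism between flat $R$-schemes. If $f_0$ is an isomorphism, a monomorphism, surjective, smooth, proper, or finite locally free, then $f$ has the same property. [St, Tag 06AG]

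**(F4)** Let $V$ be an affine $R$-scheme. Let $Z\to V\times V$ be a morphism that identifies $Z(S)$ with an equivalence relation on $V(S)$ for every $S$. Suppose the first projection $Z\to V$ is finite locally free; by symmetry, so is the second. Then the quotient sheaf $V/Z$ is an affine scheme, and $V\to V/Z$ is finite locally free and surjective. In particular, a quotient of finite locally free group schemes is finite locally free. [SGA3, V 4.1; St, Tag 03BM]

Call a group scheme $E$ **admissible** if it is smooth and $p\colon E\to E$ is finite locally free and surjective. The condition on $p$ says that it is an epimorphism of sheaves with finite locally free kernel. Thus $E[p^\infty]$ is a BT group. We do not require $E$ to be quasi-compact or to have connected fibres.

**(F5)** Tori and abelian schemes are admissible. Hence, by the snake lemma, so are semi-abelian schemes.

## 3. Lifting homomorphisms and groups

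**Lemma 1** (Drinfeld; cf. [Ka, 1.1.3]). *Let $X$ be an abelian sheaf over $R$ on which $p$ is an epimorphism. Let $Y$ be a smooth $R$-group scheme and $f_0\colon X_0\to Y_0$ a homomorphism.*

*(a) There is at most one lift $f\colon X\to Y$ of $f_0$.*

*(b) A lift exists if the restriction of $f_0$ to $X_0[p]$ has a lift $\psi\colon X[p]\to Y$.*

*Proof.* For $x\in X(S)$, choose a lift $y\in Y(S)$ of $f_0(\bar x)$ and put $F(x)=py$. By (F1), such a $y$ exists and $py$ does not depend on the choice. So $F\colon X\to Y$ is a homomorphism, and $F_0=f_0\circ p$.

If $f$ lifts $f_0$, we may take $y=f(x)$. This gives $f\circ p=F$, which proves (a).

In case (b), for $x\in X[p](S)$ we may take $y=\psi(x)$, so $F(x)=0$. Hence $F=f\circ p$ for some homomorphism $f$. Cancelling $p$ in $F_0=f_0\circ p$ shows that $f$ lifts $f_0$. ∎

The next proposition is the main step. Its formula has a simple motivation. If the lift $E$ exists, then $E\cong E/E[p]$, and by (F1) the subgroup $E[p]$ contains the kernel of reduction. So the quotient can be computed after reducing modulo $I$.

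**Proposition 2.** *Let $E_0$ be an admissible $R_0$-group scheme, $B$ a BT group over $R$, and $\varepsilon\colon B_0\to E_0[p^\infty]$ an isomorphism. Then there are an admissible lift $E$ of $E_0$ and an isomorphism $\beta\colon B\to E[p^\infty]$ lifting $\varepsilon$.*

*Proof.* **Step 1: the sheaf $E$.** Identify $B_0$ with $E_0[p^\infty]$ by $\varepsilon$. Put $H=B[p]$, so that $H_0=E_0[p]$. Let $P$ be the sheaf $S\mapsto E_0(S_0)$ over $R$, and define

$$
E=\operatorname{coker}\bigl(H\to P,\ h\mapsto\bar h\bigr).
$$

Let $q\colon P\to E$ be the projection. Since $p$ kills $H$, multiplication by $p$ on $P$ factors as $r\circ q$ for some $r\colon E\to P$. On $R_0$-algebras, $r$ is the isomorphism $E_0/E_0[p]\to E_0$ induced by $p$. We use it to identify the restriction of $E$ with $E_0$. Then $q_0=p$.

**Step 2: $E$ is a flat $R$-scheme.** Let $U_0\subset E_0$ be an affine open. Let $U\subset E$ be the subsheaf of those $x\in E(S)$ for which $r(x)\colon\operatorname{Spec}S_0\to E_0$ lands in $U_0$. Since $\operatorname{Spec}S$ and $\operatorname{Spec}S_0$ have the same open sets, these $U$ are open subfunctors covering $E$. It suffices to show that each $U$ is a flat affine $R$-scheme.

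The open subscheme $V_0=p^{-1}(U_0)$ of $E_0$ is smooth, affine and stable under translation by $H_0$. We have $q^{-1}(U)(S)=V_0(S_0)$. By (F2), choose a smooth affine lift $V$ of $V_0$. The map $V(S)\to V_0(S_0)$ is surjective. So $U$ is the sheaf quotient of $V$ by the following equivalence relation on $V(S)$:

$$
v\sim w\iff \bar w=\bar v+\bar h\ \text{ for some }h\in H(S).
$$

Since $V$ is smooth and $V\times H$ is affine, the translation map $V_0\times H_0\to V_0$ lifts to a morphism of schemes

$$
a\colon V\times H\to V .
$$

We do not need $a$ to be a group action.

*Claim. For each $v\in V(S)$, the map $h\mapsto a(v,h)$ is a bijection from $H(S)$ onto the equivalence class of $v$.*

Let $\eta$ run through the image of $H(S)\to H_0(S_0)$. The set $H(S)$ is the disjoint union of the sets of lifts of the points $\eta$. The class of $v$ is the disjoint union of the sets of lifts of the points $\bar v+\eta$. So we must show that each map

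$$
a(v,-)\colon\{\text{lifts of }\eta\text{ to }H(S)\}\longrightarrow\{\text{lifts of }\bar v+\eta\text{ to }V(S)\}
$$

is bijective. Both sets are nonempty. By (F1), this is a map of torsors, equivariant for

$$
\mathrm{Hom}_{S_0}(\eta^*\Omega_{H_0/R_0},IS)\longrightarrow\mathrm{Hom}_{S_0}\bigl((\bar v+\eta)^*\Omega_{E_0/R_0},IS\bigr). \tag{2}
$$

The map (2) is induced by the inclusion $H_0\subset E_0$ followed by translation by $\bar v$. Translation is an isomorphism. As for the inclusion, $H_0$ is the kernel of $p\colon E_0\to E_0$, and this morphism multiplies invariant differentials by $p$. Therefore

$$
\Omega_{H_0/R_0}=\bigl(\Omega_{E_0/R_0}\big/p\,\Omega_{E_0/R_0}\bigr)\big|_{H_0}.
$$

Since $p$ kills $IS$, the map (2) is bijective. This proves the claim.

By the claim, $(\mathrm{pr}_1,a)\colon V\times H\to V\times V$ represents the relation $\sim$. Its first projection is finite locally free. By (F4), $U$ is an affine scheme and $V\to U$ is faithfully flat. As $V$ is flat over $R$, so is $U$.

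**Step 3: the BT group of $E$.** We now know that $E$ is a flat group scheme lifting $E_0$. It is admissible by (F3), applied to $E\to\operatorname{Spec}R$ and to $p\colon E\to E$.

The homomorphism $B\to E$, $b\mapsto q(\bar b)$, kills $H=B[p]$. So it equals $\beta\circ p$ for some $\beta\colon B\to E$. Since $q_0=p$, we get $\beta_0\circ p=\varepsilon\circ p$, and hence $\beta_0=\varepsilon$. Each map $\beta\colon B[p^n]\to E[p^n]$ is thus a morphism of flat $R$-schemes that is an isomorphism modulo $I$. By (F3), it is an isomorphism. ∎

We also need the well-known fact that a deformation of a semi-abelian scheme is semi-abelian. It follows from what we have proved.

**Lemma 3.** *If $G$ is a smooth $R$-group scheme and $G_0$ is semi-abelian, then $G$ is semi-abelian.*

*Proof.* The group $G$ is admissible by (F5) and (F3). Write $0\to T_0\to G_0\to A_0\to0$ with $T_0$ a torus and $A_0$ an abelian scheme. Lift $T_0$ to a torus $T$.

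The Cartier dual of the finite group scheme $T[p]$ is étale. So the dual of $T_0[p]\to G_0[p]$ lifts by (F2), and hence so does the map itself. By Lemma 1(b), the inclusion $T_0\to G_0$ lifts to $\iota\colon T\to G$. This is a monomorphism by (F3).

The sheaf $C=G[p^\infty]/T[p^\infty]$ is $p$-power torsion, and $p$ is an epimorphism on it. The snake lemma gives $C[p]=G[p]/T[p]$, which is finite locally free. Thus $C$ is a BT group lifting $A_0[p^\infty]$. By Proposition 2, $C\cong A[p^\infty]$ for a smooth lift $A$ of $A_0$. By (F3), $A$ is proper, so it is an abelian scheme.

Apply Lemma 1(b) with $\psi\colon G[p]\to C\to A$. It lifts $G_0\to A_0$ to $\pi\colon G\to A$, and $\pi\iota=0$ by Lemma 1(a). By (F3), $\pi$ is smooth and surjective. By (F3) again, $T\to\ker\pi$ is an isomorphism. ∎

## 4. The group scheme of a 1-motive

Let $M=[u\colon L\to G]$ be a 1-motive over any ring, and put $L[1/p]=L\otimes\mathbb Z[1/p]$. Define $E_M$ as the pushout of abelian sheaves

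$$
E_M=\bigl(G\oplus L[1/p]\bigr)\big/\{(u(l),-l):l\in L\}.
$$

It comes with a map $s\colon L[1/p]\to E_M$ extending $u$, and with an exact sequence

$$
0\to G\to E_M\to Q\to0,\qquad Q=L[1/p]/L. \tag{3}
$$

**Lemma 4.** *The sheaf $E_M$ is an admissible group scheme, $G$ is open in it, and $E_M[p^\infty]=M[p^\infty]$. The construction and this identification are functorial in $M$ and commute with base change.*

*Proof.* Every section of $E_M$ is locally of the form $x-s(\lambda)$ with $x\in G$ and $\lambda\in L[1/p]$. Such a section is zero exactly when $\lambda\in L$ and $x=u(\lambda)$. So it is killed by $p^n$ exactly when $l=p^n\lambda$ lies in $L$ and $p^nx=u(l)$. Comparing with (1), we obtain isomorphisms

$$
M[p^n]\xrightarrow{\ \sim\ }E_M[p^n],\qquad(x,l)\mapsto x-s(l/p^n).
$$

They are compatible with transition maps, with morphisms of 1-motives and with base change. The group $M[p^n]$ is an extension of $L/p^nL$ by $G[p^n]$, so it is finite locally free. Also, $p$ is an epimorphism on $E_M$, because it is one on $G$ and on $L[1/p]$.

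It remains to see that $E_M$ is a smooth scheme containing $G$ as an open subscheme. The sheaf $Q$ is an étale group scheme, namely the increasing union of the finite étale groups $p^{-n}L/L$. Its zero section is open, so by (3) $G$ is an open subfunctor of $E_M$.

The preimages of $G$ under the maps $p^n\colon E_M\to E_M$ are therefore open subfunctors. They cover $E_M$, since $Q$ is $p$-power torsion. Each is a torsor over $G$ under the finite group scheme $M[p^n]$, and so is a scheme. Hence $E_M$ is a scheme. It is smooth because it is a $G$-torsor over the étale scheme $Q$. ∎

## 5. Proof of the theorem

Let $M=[u\colon L\to G]$ and $M'=[u'\colon L'\to G']$ be 1-motives over $R$, with maps $s$ and $s'$ as in §4.

**$\Delta$ is faithful.** A morphism $M\to M'$ is a pair $(f\colon L\to L',\ g\colon G\to G')$. By (F2), $f$ is determined by $f_0$. By Lemma 1(a), $g$ is determined by $g_0$.

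**$\Delta$ is full.** Let $\varphi_0=(f_0,g_0)\colon M_0\to M_0'$ be a morphism, and let $\psi\colon M[p^\infty]\to M'[p^\infty]$ lift $\varphi_0[p^\infty]$. Lift $f_0$ to $f\colon L\to L'$, and extend $f$ to $L[1/p]\to L'[1/p]$.

The morphism $\varphi_0$ induces $e_0\colon E_{M_0}\to E_{M'_0}$. By Lemma 4, $\psi$ lifts the restriction of $e_0$ to the $p$-power torsion. So by Lemma 1(b), $e_0$ lifts to $e\colon E_M\to E_{M'}$. Lemma 1(a), applied with $X=M[p^\infty]$ and with $X=L[1/p]$, gives

$$
e|_{M[p^\infty]}=\psi,\qquad e\circ s=s'\circ f. \tag{4}
$$

Since $G'$ is open in $E_{M'}$ and $e_0(G_0)\subset G'_0$, the map $e$ restricts to $g\colon G\to G'$. Restricting the second identity in (4) to $L$ gives $gu=u'f$. Thus $(f,g)$ is a morphism of 1-motives lifting $\varphi_0$. It induces $e$ on the pushouts, so by (4) it induces $\psi$ on BT groups.

**$\Delta$ is essentially surjective.** Let $(M_0,B,\varepsilon)$ be given, with $M_0=[u_0\colon L_0\to G_0]$. By Lemma 4 and Proposition 2, the group $E_{M_0}$ has an admissible lift $E$ with an isomorphism $\beta\colon B\to E[p^\infty]$ lifting $\varepsilon$.

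Let $G\subset E$ be the open subscheme with the same underlying space as $G_0$. It is a subgroup, because for an open subscheme this can be checked modulo $I$. It is semi-abelian by Lemma 3.

Lift $L_0$ to a lattice $L$. Multiplication by $p$ is invertible on $L[1/p]$. So by Lemma 1(b), the canonical map $L_0[1/p]\to E_{M_0}$ lifts to $t\colon L[1/p]\to E$. The map $t$ sends $L$ into the open subgroup $G$, because it does so modulo $I$. Therefore

$$
M=[\,t|_L\colon L\to G\,]
$$

is a 1-motive lifting $M_0$.

The inclusion $G\subset E$ and the map $t$ define a homomorphism $\theta\colon E_M\to E$. It is the identity modulo $I$, so it is an isomorphism by (F3). The pair $(\mathrm{id}_{M_0},\ \beta^{-1}\circ\theta|_{M[p^\infty]})$ is then an isomorphism $\Delta(M)\to(M_0,B,\varepsilon)$. ∎

## References

- **[BM]** A. Bertapelle and N. Mazzari, *On deformations of 1-motives*, Canad. Math. Bull. 62 (2019); arXiv:1704.01340.
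- **[Dr]** V. G. Drinfeld, *Coverings of $p$-adic symmetric regions*, Funct. Anal. Appl. 10 (1976), 107–115.
- **[HMW]** S. Howe, J. S. Morrow and P. Wear, *The conjugate uniformization via 1-motives*, Math. Z. (2024).
- **[Il]** L. Illusie, *Déformations de groupes de Barsotti–Tate (d'après A. Grothendieck)*, Astérisque 127 (1985), 151–198.
- **[Ka]** N. Katz, *Serre–Tate local moduli*, in: Surfaces algébriques, Lecture Notes in Math. 868, Springer, 1981, 138–202.
- **[Me]** W. Messing, *The Crystals Associated to Barsotti–Tate Groups: with Applications to Abelian Schemes*, Lecture Notes in Math. 264, Springer, 1972.
- **[MW]** S. Mao and P. Wu, *Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties*, arXiv:2605.30086.
- **[NSZ]** K.-H. Nguyen-Dang, X. Shen and H. Zhao, *Rigid analytic 1-motives and conjugate uniformization of abeloid varieties*, arXiv:2608.25424.
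- **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
- **[SGA3]** M. Demazure and A. Grothendieck (eds.), *Schémas en groupes I*, Lecture Notes in Math. 151, Springer, 1970.
- **[St]** The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.
- **[WZ]** M. Würthen and H. Zhao, *Log $p$-divisible groups associated to log 1-motives*, arXiv:2003.09907.
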